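# Breakdown of Landau-Zener transfer in coupled Tonks liquids and Mott insulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** When two tunnel-coupled 1D Bose gases are swept through resonance from the upper state, slower sweeps can transfer fewer atoms. This breakdown of adiabaticity has been attributed to self-trapping and phonon emission, and was expected to disappear deep in the Mott insulator. Here we prove that it occurs in the Bose-Hubbard ladder at arbitrarily weak axial hopping $J_\parallel$, both in the Tonks liquid and in the Mott insulator. At sweep rates of order $J_\parallel^2$ it requires an interaction above twice the inter-tube coupling, and we obtain its onset in closed form. For sweeps that cross the responsible pairing resonance once, we bound the lost fraction from below independently of the length of the ladder. An energy inequality, valid for any hopping, size and sweep rate, limits any later recovery.

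---

A particle in a double well with tunnel coupling $J$, whose detuning $\Delta$ is swept at a rate $\alpha$, changes wells with the Landau-Zener (LZ) probability [1]

$$P_{\rm LZ}=1-e^{-2\pi J^2/\alpha}.\tag{1}$$

Chen *et al.* [2] found that pairs of 1D Bose liquids behave differently. If the filled tube starts out higher in energy (the inverse sweep), the transfer efficiency decreases for slow sweeps. They explained this by the loop in the mean-field levels [3], together with golden-rule emission of phonons [4]. Both mechanisms switch off deep in the Mott phase, where their theory returns to Eq. (1).

Later work has been mainly numerical. Time-dependent DMRG on up to 16 rungs reproduced the breakdown and related it to low-energy axial excitations [5]. Mean-field and cluster methods explored its parameter dependence [6,7]. Exact calculations on a few rungs showed that a gapless spectrum is not needed, and identified Stückelberg oscillations, but found no breakdown at large interaction $U$ or small axial hopping $J_\parallel$ [8]. To our knowledge, there is no controlled formula for the loss, and no proof that it can involve a finite fraction of a long ladder.

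Here we supply both, in the regime that was thought to be protected. We use no mean-field or Luttinger-liquid approximation and no cutoff on the occupation numbers.

We consider $N$ bosons on a periodic ladder of $L_s\ge3$ rungs, with $N\geq 2$ and filling $n=N/L_s\le1$. The detuning decreases linearly from $\Delta_i>0$ to $\Delta_f<0$. A single atom on a rung has an upper mode $a$ and a lower mode $b$, split by $\Omega=\sqrt{\Delta^2+4J^2}$. The gas starts in the lowest state of one mode, and the transfer efficiency $n_R$ is the fraction that follows this mode to the other tube (see Methods).

Unless stated otherwise, we let $J_\parallel\to0$ at fixed $L_s$ and fixed

$$\lambda=J_\parallel^2/\alpha .$$

The initial state is then a Tonks liquid for $n<1$ and a Mott insulator for $n=1$. Since $\alpha\to0$, Eq. (1) predicts perfect transfer.

## Ground-state sweep

At small $J_\parallel$, atoms leave their mode by hopping onto an occupied rung. This is resonant when a two-atom level of the rung has the energy of two separate atoms: $-\Omega$ in the lower mode, or $+\Omega$ in the upper one. The two-atom levels are the roots of

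$$\mathcal P(E)=E[(E-U)^2-\Omega^2]+4J^2U,\qquad \mathcal P(\pm\Omega)=-U(2\Omega^2\mp U\Omega-4J^2).\tag{2}$$

Because $\Omega\ge2J$, $\mathcal P(-\Omega)$ never vanishes. It follows that **the ground-state sweep has $n_R\to1$ for every $U>0$ and every $\lambda$** (Supplementary Information, Sec. S.II).

## Inverse sweep

For $U<2J$, $\mathcal P(+\Omega)$ has no zero either, and again $n_R\to1$. For $U>2J$ it vanishes at $\Delta=\pm\Delta_*$, where

$$\Omega_*=\sqrt{\Delta_*^2+4J^2}=\tfrac14\left(U+\sqrt{U^2+32J^2}\right).\tag{3}$$

Two neighbouring atoms can then turn into an empty rung and a doublon in the middle two-atom level $d$. Their inter-tube excitation energy pays the interaction cost, so the Mott gap does not forbid the process.

Each doublon contains on average $\nu(\Delta)>0$ atoms in the lower mode. With $\sigma=2J/\Omega_*$, one has $\nu=(2-\sigma^2)^2/(2-\sigma^4)$ at resonance, and $\nu\to1$ at large detuning. The results for $U>2J$ below exclude finitely many values of $U/J$, independent of $L_s$, at which resonances coincide or become tangential.

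We first give the onset of the breakdown, for $J_\parallel^2\ln^2(J/J_\parallel)\ll\alpha\le JJ_\parallel$. Let the sweep cross $j$ of the two points $\pm\Delta_*$, with neither at an endpoint. Then (Sec. S.III)

$$1-n_R=j\,\nu(\Delta_f)\,p\,f+o(\lambda),\qquad p=\frac{4\pi J_\parallel^2}{\alpha}\,\frac{\sigma^4\sqrt{1-\sigma^2}}{4-\sigma^4},\tag{4}$$

$$f=n-\frac{\sin2\pi n}{L_s\sin(2\pi/L_s)}\ \xrightarrow{\,L_s\to\infty\,}\ n-\frac{\sin 2\pi n}{2\pi}.\tag{5}$$

For $j=2$, as in a wide symmetric sweep, $n_R$ is averaged over one Stückelberg period in $1/\alpha$.

The loss grows in proportion to the sweep time. The coefficient $p/\lambda$ peaks at about $1.08$ near $U=2.6J$ and falls as $256\pi(J/U)^4$ at large $U$. The correlations of the gas enter only through $f$, a factor known from the strong-coupling expansion of the lattice Tonks gas [9]. Fermionization suppresses it as $n^3$ at low filling, while $f=1$ in the Mott insulator.

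The same derivation applies to the superfluid limit $U\to0$ at fixed generic $J_\parallel$ and any filling, with $U^2\ln^2(J/U)\ll\alpha\le JU$. A sweep covering $|\Delta|\le8J_\parallel$, averaged over the oscillations, has to leading order

$$1-n_R=\frac{\pi U^2(N-1)}{\alpha L_s^2}\left[\sum_{s_k<1}s_k^2\sqrt{1-s_k^2}+\sum_{s_k<1/2}\frac{8s_k^4}{\sqrt{1-4s_k^2}}\right].\tag{6}$$

Here $s_k=J/e_k$ and $e_k=2J_\parallel(1-\cos k)$. The two sums are the single-atom and pair channels of ref. [2]. In a long ladder the first opens at $4J_\parallel=J$, and neither requires a loop.

Equations (4) and (6) describe small losses in a finite system. Our main result covers all $\lambda$ and is uniform in size. Consider a sweep with $0<\Delta_i<\Delta_*$, which passes zero detuning and then crosses $-\Delta_*$. There is a $\Delta_1>\Delta_*$, depending only on $U$ and $J$, such that for $\Delta_*<|\Delta_f|\le\Delta_1$

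$$n_R\to1-\nu(\Delta_f)\,m(\lambda),\qquad m(\lambda)\ge c\,\min(\lambda,1).\tag{7}$$

Here $m$ is the number of doublons per atom. **The constant $c>0$ is independent of $L_s$ and $\lambda$.** It depends only on $U/J$ and on a lower bound for the filling (Sec. S.IV). The two ends of the curve are

$$m=pf+o(\lambda)\quad(\lambda\to0),\qquad m\to\lfloor N/2\rfloor/N\quad(\lambda\to\infty).\tag{8}$$

The first limit is uniform in $L_s$, and the second holds at each $L_s$. For $U=14J$ and even $N$, slowing the sweep thus lowers $n_R$ just beyond the resonance from $1$ to about $0.07$.

Beyond $-\Delta_1$, further resonances populate rungs with three or more atoms and could return atoms to the upper mode. An exact inequality limits this recovery. Let $E_1$ be the mean energy at any detuning $-\Delta_1<0$ whose splitting obeys $\Omega_1\ge\max(\Omega_*,\sqrt{52}J)$. Then at all later times (Sec. S.V)

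$$1-n_R\ \ge\ \frac{\Delta_1^5}{\Omega_1^6}\left[\frac{\Omega_1}{2}-\frac{E_1}{N}-\frac{2\alpha J}{\Omega_1^2}\right].\tag{9}$$

No limit is taken here. The inequality holds for any state and any $J_\parallel$, $\alpha$, $N$ and $L_s$.

For $U\ge14J$ we have $\Omega_*>\sqrt{52}J$, so Eq. (9) applies to the sweep of Eq. (7). The bracket tends to $m\,[\Omega_1-E_d(\Delta_1)]>0$. Hence

$$\liminf_{J_\parallel\to0}\,(1-n_R)\ \ge\ c'\min(\lambda,1)\qquad\text{for all }\Delta_f\le-\Delta_1,\tag{10}$$

with $c'>0$ independent of $L_s$, $\lambda$ and $\Delta_f$. Such a sweep can start with 98% of the atoms in the left tube ($\Delta_i=6.9J$) and end at an arbitrarily large detuning.

## Discussion and conclusions

For $U>2J$, strong correlations only postpone the breakdown, to rates $\alpha\propto J_\parallel^2$. At a fixed rate, $p$ vanishes as $J_\parallel\to0$, which agrees with the recovery of Eq. (1) seen in refs. [2,8]. At slower rates a finite fraction of the gas is lost, even in a state with no condensate and no phonons. The Mott-gap cutoff in the decay law of ref. [2] misses this channel. Its experimental signature is a step in $n_R(\Delta_f)$, with position given by Eq. (3) and initial height by Eq. (4).

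The results have three limitations.

- The constants in Eqs. (7) and (10) are independent of $L_s$, but we have not shown that the convergence as $J_\parallel\to0$ is. They are also not optimized, and $\Delta_1-\Delta_*$ is only of order $J^2/U$ at large $U$.
- For sweeps that cross both $\pm\Delta_*$, we have established only the onset, Eq. (4).
- The threshold $U=2J$ refers to rates of order $J_\parallel^2$. Higher-order resonances may act in still slower sweeps.

## Methods

**Bose-Hubbard ladder model.** With $\hbar=1$ and $\mu=L,R$,

$$H=\sum_i\Big[\tfrac{\Delta}{2}(n_{iL}-n_{iR})-J(c^\dagger_{iL}c_{iR}+{\rm H.c.})+UW_i\Big]+J_\parallel\sum_{i,\mu}(c_{i+1,\mu}-c_{i\mu})^\dagger(c_{i+1,\mu}-c_{i\mu}),\tag{11}$$

where $W_i=\frac12\sum_\mu n_{i\mu}(n_{i\mu}-1)$. The normalizations of $U$ and $\Delta$ are those of refs. [5,8]. The axial kinetic energy is measured from the bottom of the band and is non-negative.

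**Initial state and transfer efficiency.** The inverse sweep starts in the ground state of $H$ restricted to mode $a$. Up to $O(J_\parallel)$ this is the non-degenerate hard-core ground state $|F\rangle$, a Fermi sea of Jordan-Wigner fermions. We set $n_R=1-\langle N_b\rangle/N$, which differs from the bare population of the right tube by at most $J/|\Delta_f|$. For the ground-state sweep, exchange $a$ with $b$ and left with right.

**Resonant chain.** As for tilted Mott insulators [10,11], the resonant states define a multilevel LZ problem. Near $-\Delta_*$ each rung is empty, in $a$, or in $d$. Let $\delta=E_d-\Omega$, $u=-\delta/J_\parallel$ and $g^2=\lambda/|d\delta/d\Delta|_{\Delta_*}$. Section S.II derives

$$i\partial_u\psi=g^2\,(-uM+K+A+A^\dagger)\,\psi,\qquad A^\dagger=-\sqrt2\,z\sum_i d_i^\dagger a_i(a_{i-1}+a_{i+1}),\tag{12}$$

with $\psi=|F\rangle$ at $u\to-\infty$. Here $M$ counts doublons, the operators are hard-core, and $z=\langle d|aa\rangle>0$. The term $K$ exchanges an atom with a neighbouring empty rung with amplitude $-1$. It exchanges an atom with a neighbouring doublon with amplitude $-\sum_\mu|\langle d|c_\mu^\dagger|a\rangle|^2\in[-2,0)$. We define $m=\langle M\rangle_{u\to\infty}/N$.

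# Supplementary Information

We set $J=1$ and $\epsilon=J_\parallel$. Constants $C$ may depend on $L_s$ in Secs. S.II and S.III, but not in Sec. S.IV.

## S.I. Levels of a double well

At fixed occupation the rung Hamiltonian is tridiagonal with non-zero off-diagonal entries. Its levels are therefore non-degenerate, analytic and algebraic in $\Delta$ and $U$. We call the two-atom levels $D,d,l$ in descending order, and a three-atom level $T$. Since $E_d=U$ at $\Delta=0$ and $E_d\to0$ at large $|\Delta|$, the simple zero in Eq. (3) belongs to $d$.

### Matrix elements

At resonance $U=\Omega_*(2-\sigma^2)$. In the basis $(aa,ab,bb)$ the two-atom Hamiltonian is ${\rm diag}(\Omega_*,0,-\Omega_*)+U(1-|\chi\rangle\langle\chi|)$. Here $\chi=(-\sigma/\sqrt2,\sqrt{1-\sigma^2},\sigma/\sqrt2)$ is the state with one atom in each well. The eigenvector of energy $\Omega_*$ is

$$d\propto\left(\frac{\sigma}{\sqrt2(2-\sigma^2)},\ -\frac1{\sqrt{1-\sigma^2}},\ \frac1{\sqrt2\,\sigma}\right).$$

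Normalizing it gives $\nu(\Delta_*)$ and $z$, and differentiating $\mathcal P(E_d)=0$ gives the slope:

$$z^2=\frac{\sigma^4(1-\sigma^2)}{2(2-\sigma^4)},\qquad\left|\frac{d\delta}{d\Delta}\right|=\sqrt{1-\sigma^2}\,\frac{4-\sigma^4}{2-\sigma^4}.\tag{S.1}$$

Let $G_r=\sin(\pi nr)/[L_s\sin(\pi r/L_s)]$. In $|F\rangle$, Wick's theorem gives $\langle n_in_{i+1}\rangle=n^2-G_1^2$ and $\langle a^\dagger_{i-1}n_ia_{i+1}\rangle=G_1^2-nG_2$. Hence

$$\|A^\dagger F\|^2=4z^2Nf,\qquad 2\pi g^2\|A^\dagger F\|^2=Npf.\tag{S.2}$$

Since $f=n-G_2=(2/L_s)\sum_{k\in{\rm sea}}\sin^2k$, it is bounded away from zero whenever $n$ is.

### Other resonances

Consider hops that lead out of the rung states $\{0,a,d\}$. By the ordering of levels and $\mathcal P(0),\mathcal P(-\Omega)\ne0$, only these can be resonant:

$$(a,d)\to(D,b),\qquad(a,d)\to(0,T),\qquad(d,d)\to(a\text{ or }b,\,T).$$

Two facts hold for all but finitely many $U>2$.

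*(i) The energy mismatches of the first two processes have only simple zeros in $\Delta$.* For the first process, the roots $E_i$ of $\mathcal P$ obey

$$\prod_{i<j}[\Omega^2-(E_i-E_j)^2]=U^2\,[12(\Omega^2-6)^2-U^2(3\Omega^2-16)].$$

This quadratic in $\Omega^2$ is positive at $4$ and negative at $6$. Its roots are therefore distinct and lie at $\Delta\neq0$.

For the second process, the derivative of the mismatch with respect to $U$ is $\langle W\rangle_T-\langle W\rangle_d$. This is positive, because $\langle W\rangle_T>1\ge\langle W\rangle_d$. The zero set is thus the graph of an algebraic function $U(\Delta)$. A multiple zero requires $U$ to be one of its finitely many critical values.

*(ii) None of these processes is resonant at $\Delta_*$.* A resonance would need $E_D=2\Omega_*$, $E_T=3\Omega_*/2$ or $E_T=5\Omega_*/2$. Each condition is analytic and algebraic in $U>2$, so it suffices that it fails at large $U$.

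There $\Delta_*=U/2+O(U^{-3})$, $\Omega_*\simeq U/2+4/U$ and $E_D\simeq3U/2$. Second-order perturbation theory in $J$ gives

$$E_T\simeq\frac{3U}4-\frac{10}U,\quad\frac{5U}4+\frac{34}{5U},\quad\frac{9U}4,\quad\frac{15U}4.$$

None equals $3U/4+6/U$ or $5U/4+10/U$. We choose $\Delta_1>\Delta_*$ so that these processes stay non-resonant on $[\Delta_*,\Delta_1]$.

## S.II. From the ladder to the resonant chain

In the moving basis of real rung eigenstates the generator is, up to a constant, $H_0+\epsilon V+\alpha B$. Here $H_0$ is diagonal, $V$ is the hopping, and $B$ changes the level of one rung at fixed occupation.

A *sector* is the span of all configurations with given numbers of rungs in each level. A sector built from $\{0,a,b,d\}$ is never degenerate with another sector for all $\Delta$. Indeed, the energy at $\Delta\to\infty$ shows that the other sector must also have no interaction energy there, so it uses the same four levels. The function $(N_a-N_b)\Omega/2+N_dE_d$ and $N$ then fix the numbers of rungs in each level.

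Let $O$ be a block between two sectors with energy difference $\omega$. Let $\mathcal U_{1,2}$ be propagators generated by $H_0+O(\epsilon)$. In the interaction picture they vary at rate $O(\epsilon)$, and $1/\omega$ is piecewise monotonic. On an interval without zeros of $\omega$, one integration by parts therefore gives

$$\Big\|\int\mathcal U_1(t_f,t)\,O\,\mathcal U_2(t,t_i)\,dt\Big\|\le C\Big[\max\frac1{|\omega|}+\epsilon\int\frac{dt}{|\omega|}\Big].\tag{S.3}$$

At fixed $\lambda$, $\epsilon^2$ times this integral tends to zero even if $\omega$ has finitely many zeros. To see this, remove detuning intervals of total length $\eta$ around them at a cost $C\lambda\eta$, and let $\eta\to0$ after $\epsilon\to0$.

### Elimination of non-resonant states

Let $\Pi$ project on a set of sectors built from $\{0,a,b,d\}$. Suppose that no block of $(1-\Pi)V\Pi$ is resonant on a closed detuning interval. Following Schrieffer and Wolff [12], choose $X=(1-\Pi)X\Pi$ with $[H_0,X]=-(1-\Pi)V\Pi$. Let $G$ be the sector-diagonal part of $\Pi VX$, which is Hermitian, and let $\psi_\Pi$ evolve under

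$$H_\Pi=\Pi(H_0+\epsilon V)\Pi+\epsilon^2G.\tag{S.4}$$

Inserting $(1+\epsilon X)\psi_\Pi$ in the full Schrödinger equation leaves the residual

$$[\epsilon^2(G+X\Pi V\Pi-VX)-\alpha B+O(\epsilon^3)]\,\psi_\Pi .$$

The terms of order $\epsilon^2$ and $\alpha$ have no sector-diagonal block, and the sweep lasts a time $O(\epsilon^{-2})$. By Duhamel's formula and the remark after Eq. (S.3), the true state differs from $\psi_\Pi$ by $o(1)$ in norm.

We also use an elementary adiabatic bound. If a unitary $\mathcal T(t)$ block-diagonalizes a Hamiltonian, dropping the term $\mathcal T^\dagger\dot{\mathcal T}$ changes the state by at most $\int\|\dot{\mathcal T}\|dt$.

Take $\Pi$ to be the initial sector. Then $H_\Pi=\epsilon(K+\epsilon G)$ up to a scalar, with $K$ independent of $\Delta$. Its ground state stays within $O(\epsilon)$ of $F$, with total variation $O(\epsilon)$. The state therefore remains $F$, up to a phase and $o(1)$, until a resonance is met. This proves $n_R\to1$ for the ground-state sweep and for $U<2$.

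### Passage through the resonance

On $|\Delta+\Delta_*|\le\eta$, fact (ii) allows us to let $\Pi$ contain all sectors built from $\{0,a,d\}$. Dropping $\epsilon^2G$ costs $C\lambda\eta$ and leaves $\delta M+\epsilon\Pi V\Pi$.

Where $|\delta|\ge R\epsilon$ with $R$ large, perturbation theory in $\epsilon/\delta$ block-diagonalizes this operator with respect to $M$. It also isolates the lowest state of the block $M=0$. The transformation is $1+O(1/R)$ and has total variation $O(1/R)$. These regions thus preserve $F$ on the way in, and the distribution of $M$ on the way out, up to $O(1/R)$. The same holds for the regions $|u|\ge R$ of Eq. (12), uniformly in $g$.

The region $|\delta|\le R\epsilon$ lasts a time $O(1/\epsilon)$. Linearizing $\delta$ and freezing $V$ there costs $O(\epsilon)$ and gives Eq. (12).

From $-\Delta_*-\eta$ to $-\Delta_1$, Eq. (S.4) applies to each value of $M$ separately. We now take $\epsilon\to0$, followed by $R\to\infty$ and $\eta\to0$. This gives $\langle N_b\rangle/N\to\nu m$ and $\langle H\rangle/N\to\Omega/2+\delta m$, as used in Eqs. (7) and (10).

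## S.III. Onset of the breakdown

Now $\alpha\le\epsilon$ and $\lambda\ln^2\epsilon\to0$. Let $\mathcal U$ be the true propagator, and let $\mathcal U_0$ be generated by $H_0$ and the sector-diagonal part of $\epsilon V$. We apply Eq. (S.3) to Duhamel's formula for $\mathcal U-\mathcal U_0$.

Non-resonant blocks of $\epsilon V+\alpha B$ contribute $O(\epsilon+\lambda)=o(\sqrt\lambda)$. A block with a simple zero at $t_r$ contributes at most $CR\sqrt\lambda$ from the window $|t-t_r|\le R/\sqrt\alpha$. From outside the window it contributes at most $C(\sqrt\lambda/R+\lambda|\ln\epsilon|)$. By fact (i), $\mathcal U-\mathcal U_0=O(\sqrt\lambda)$ on the one-doublon sector.

On $F$ the only resonant block is $A^\dagger$. Within its windows the interaction-picture propagators are constant up to $O(R\sqrt\lambda)$, and the phase is asymptotically quadratic. Letting $R\to\infty$ last, the Fresnel integral gives

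$$\mathcal UF=\mathcal U_0F+\sqrt{2\pi}\,g\sum_{r=1}^je^{i\varphi_r}\,\mathcal U_0(t_f,t_r)A^\dagger F+o(\sqrt\lambda).\tag{S.5}$$

By Eq. (S.2), each term in the sum has squared norm $Npf$. The operator $N_b$ annihilates $\mathcal U_0F$ and has expectation $\nu$ in the one-doublon sector.

For $j=2$ the cross term carries the factor $e^{i\Phi/\alpha}$, where $\Phi=\int_{-\Delta_*}^{\Delta_*}\delta\,d\Delta>0$. The remaining overlap changes by only $O(\epsilon)$ over one period in $1/\alpha$, so the cross term averages to $o(\lambda)$. This proves Eq. (4).

For Eq. (6), take $H_0$ to be the non-interacting ladder and $U$ the small parameter. Sectors are labelled by $N_b$ and the kinetic energy, and the condensate spans a sector by itself. Every mismatch is a constant plus an integer multiple of $\Omega$. Its zeros are therefore simple except at finitely many $J_\parallel$, and the same proof applies.

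With $\sin\theta=2/\Omega$ and $\cos\theta=|\Delta|/\Omega$, the resonant final states are:

| Pair | Resonance | Matrix element, in units of $U\sqrt{N(N-1)}/L_s$ | Rate of change of mismatch |
|---|---|---|---|
| $a_k\,b_{-k}$ | $\Omega=2e_k$ | $\frac12\sin\theta\cos\theta$ | $\alpha\cos\theta$ |
| $b_k\,b_{-k}$ | $\Omega=e_k$ | $\frac12\sin^2\theta$ (divided by $\sqrt2$ if $k=\pi$) | $2\alpha\cos\theta$ |

Each crossing has probability $2\pi|\text{matrix element}|^2/\text{rate}$. Summing over both crossings and counting the atoms in mode $b$ gives Eq. (6). The cross terms vanish on averaging $1/\alpha$ over a range that is long compared with $1$ and short compared with $1/U$.

## S.IV. Bounds independent of the length

We start Eq. (12) in $F$ at a large negative $u$. No bound below depends on the starting point. Define the densities

$$\rho=\frac{\langle M\rangle}{L_s},\quad q=\frac{\langle A^\dagger\rangle}{L_s},\quad h=\frac{\langle[K,A^\dagger]\rangle}{L_s},\quad w=\frac{\langle[A,A^\dagger]\rangle}{L_s}.$$

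Every local term of $A^\dagger$ and $[K,A^\dagger]$ creates a doublon, so Cauchy-Schwarz gives $|q|,|h|\le C\sqrt\rho$. The density $w$ is real, with initial value $w_0=4z^2nf$.

Let $K_0(N)=-2\sin(\pi N/L_s)/\sin(\pi/L_s)$ be the energy of $F$. The work extracted per rung is

$$y=\frac{K_0(N)-\langle-uM+K+A+A^\dagger\rangle}{L_s},\qquad\frac{dy}{du}=\rho .\tag{S.6}$$

It starts at zero, so $y\ge0$.

### Stability of the Fermi sea

Measure the doublon positions and regard those rungs as empty. This gives a mixture of hard-core states with $N-2M$ atoms, all with the same Jordan-Wigner boundary condition. The kinetic energy of the mixture differs from $\langle K\rangle$ only by the doublon hopping, which is at most $4\langle M\rangle$ in magnitude.

Let $\pi_k$ be the probability that the occupation of mode $k$ differs from its value in $F$. Measuring energies from the Fermi level at $k=\pi n$, we find

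$$0\le\frac1{L_s}\sum_k2\,|\cos k-\cos\pi n|\,\pi_k\le\frac{\langle K\rangle-K_0}{L_s}+8\rho\le\xi,\qquad\xi\equiv u_+\rho+C\sqrt\rho .\tag{S.7}$$

Here $u_+=\max(u,0)$, and the last step uses $y\ge0$.

At most $C\eta L_s$ modes lie within $\eta$ of the Fermi points, because these points lie midway between allowed momenta. All other modes have $|\cos k-\cos\pi n|\ge\eta^2/C$. Choosing $\eta=\xi^{1/3}$ gives $\sum_k\pi_k/L_s\le C\xi^{1/3}$.

Up to $O(\rho)$, $w$ is the spatial average of a local fermion polynomial in this mixture. Normal-order the polynomial with respect to $F$. Each non-constant term begins with a creator or ends with an annihilator of an excitation. By Cauchy-Schwarz its average is at most $C(\sum_k\pi_k/L_s)^{1/2}$. Therefore

$$|w-w_0|\le C\,(u_+\rho+\sqrt\rho)^{1/6}.\tag{S.8}$$

### Slow passage

Let $g\ge g_0>0$. Equation (12) gives

$$dq/du=ig^2(-uq+h+w).\tag{S.9}$$

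Integrate this against a fixed smooth non-negative function of unit integral, supported in $[-1,0]$. Since $\int_{-1}^0\rho\,du\le y(0)$, Eq. (S.8) and Jensen's inequality give

$$w_0\le C(1+g_0^{-2})\,y(0)^{1/12}\qquad\text{if }y(0)\le1 .$$

Thus $y(0)\ge y_0>0$, with $y_0$ independent of $L_s$ and $g$.

For $u\ge0$, Eq. (S.7) gives $\langle K\rangle\ge K_0-8\langle M\rangle$, so that

$$y\le(u+8)\rho+C\sqrt\rho\le(u+C_1)\rho+y_0/2,\qquad C_1=8+C^2/(2y_0).$$

Because $\rho=dy/du$, the ratio $(y-y_0/2)/(u+C_1)$ cannot decrease. This ratio is also a lower bound on $\rho$. Hence

$$\rho(u)\ge y_0/(2C_1)\qquad\text{for all }u\ge0,\ g\ge g_0 .\tag{S.10}$$

### Fast passage

Let $g\le1$, and let primes denote derivatives with respect to $v=gu$. Then

$$\rho'=2g\,{\rm Im}\,q,\qquad q'=-ivq+ig(h+w),\qquad h'=-ivh+O(g).$$

Solving the last two equations for $q$ and $h$, and using that $w$ is real, gives

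$$\rho'=\frac{2g}{v}{\rm Re}\,q'+\frac{2g^2}{v^2}{\rm Re}\,h'+O(g^3/v^2).$$

Integration by parts shows that $\rho$ changes by at most $C(g\sup\sqrt\rho+g^3)/R$ on each tail $|v|\ge R\ge1$, with the supremum taken over that tail. On $[-1,1]$ we have $|(\sqrt\rho)'|\le Cg$. Together these give $\rho\le Cg^2$ everywhere. Each tail therefore contributes $O(g^2/R)$, and $q(-R)=O(g/R)$ when $gR\le1$.

At fixed $R$, Eq. (S.8) gives $w\to w_0$ on $[-R,R]$ as $g\to0$, uniformly in $L_s$, while $h=O(g)$. Solving for $q$ and integrating $\rho'$ yields

$$\rho(\infty)=g^2w_0\Big|\int_{-R}^Re^{iv^2/2}dv\Big|^2+O(g^2/R)+o(g^2).$$

Letting $R\to\infty$ gives $\rho(\infty)=2\pi g^2w_0+o(g^2)$. Since $m=\rho(\infty)/n$, this is the first limit in Eq. (8). Together with Eq. (S.10) for a sufficiently small $g_0$, it proves the bound in Eq. (7).

### Complete pairing

All off-diagonal elements in Eq. (12) are non-positive, and they connect all configurations. Indeed, since $N\le L_s$, the presence of a doublon implies an empty rung, and some such pair can be brought together and converted into two atoms. By the Perron-Frobenius theorem the ground state is non-degenerate for every $u$.

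As $g\to\infty$ at fixed $L_s$, the adiabatic theorem [13] applies on $[-R,R]$. At $u=R$ the ground state has $\langle M\rangle=\lfloor N/2\rfloor+O(1/R)$. The tail estimate of Sec. S.II then gives the second limit in Eq. (8).

## S.V. The energy inequality

In this section $J_\parallel\geq0$ and $\alpha>0$ are arbitrary. Put $x=-\Delta\ge\Delta_1$, $\tau=\tan\theta=2/x$ and $r=U/\Omega$. The assumption on $\Omega_1$ implies

$$\tau^2\le1/12,\qquad r\le1+\cos^2\theta .$$

On a rung with $k$ atoms, introduce the spin components $S_z=(n_{iR}-n_{iL})/2$ and $S_x=-(c_{iL}^\dagger c_{iR}+{\rm H.c.})/2$. The rung Hamiltonian is $xS_z+2S_x+UW$, with $W=S_z^2+k(k-2)/4$. Define

$$Y=\tfrac12N\Omega-H=\Omega N_b-U\sum_iW_i-H_{\rm kin}\ \le\ \Omega N_b .\tag{S.11}$$

We work in the frame that rotates with the modes $a$ and $b$, and primes now denote $d/dx$. In this frame $N_b$ and $H_{\rm kin}$ are constant operators, and $\Omega'=\cos\theta$. Moreover $W'=Z\sin\theta/\Omega$, with $Z=S_zS_x+S_xS_z$. Setting $\kappa=(1-5\tau^2)\cos\theta/\Omega$, we obtain

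$$Y'-\kappa Y=\kappa H_{\rm kin}+\cos\theta\sum_i\Big\{5\tau^2n_{b,i}+r\big[(1-5\tau^2)W_i-\tau Z_i\big]\Big\}.\tag{S.12}$$

Each brace is a non-negative operator.

- For $k\le1$, $W=Z=0$.
- For $k\ge3$, $Z\le\sqrt3S_z^2+k^2/(4\sqrt3)\le\sqrt3\,W$. The claim follows from $1-5\tau^2\ge7/12>\sqrt3\tau$.
- For $k=2$, let $\chi$ be the state with $S_z=0$, and let $\tilde\chi=S_zS_x\chi$. Then $W=1-|\chi\rangle\langle\chi|$ and $Z=|\chi\rangle\langle\tilde\chi|+{\rm H.c.}$ Also $n_b\ge|ab\rangle\langle ab|$, with $|ab\rangle=\chi\cos\theta-\tilde\chi\sin\theta$. Any state $\psi$ therefore obeys $|\langle\tilde\chi|\psi\rangle|\le\langle W\rangle^{1/2}$ and $|\langle\chi|\psi\rangle|\le\langle n_b\rangle^{1/2}/\cos\theta+\tau\langle W\rangle^{1/2}$. The expectation of the brace is at least
$$5\tau^2\langle n_b\rangle+r(1-7\tau^2)\langle W\rangle-\frac{2r\tau}{\cos\theta}\sqrt{\langle n_b\rangle\langle W\rangle}.$$
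This is non-negative because $5(1-7\tau^2)\ge2+\tau^2\ge r/\cos^2\theta$.

Thus $Y'\ge\kappa Y$.

The generator in the rotating frame is $H-\alpha\theta'S_y$, where $S_y$ is the total spin along the rotation axis and $\|S_y\|\le N/2$. The operator $\tilde Y=Y+\alpha\theta'S_y$ commutes with this generator, so $\langle\tilde Y\rangle'=\langle Y'\rangle+\alpha\theta''\langle S_y\rangle$. The weight $\zeta=\cos^5\theta/\Omega$ obeys $\zeta'=-\kappa\zeta$, and hence

$$(\zeta\langle\tilde Y\rangle)'\ge\alpha(\zeta\theta')'\langle S_y\rangle .$$

The function $\zeta|\theta'|=2\zeta/\Omega^2$ decreases with $x$. Integrating from $\Delta_1$ and using Eq. (S.11) therefore gives

$$\langle N_b\rangle\ \ge\ \zeta\langle Y\rangle\ \ge\ \zeta(\Delta_1)\left[\langle Y\rangle_{\Delta_1}-\frac{2\alpha N}{\Omega_1^2}\right],$$

which is Eq. (9).
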